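\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FRS}{F_{R(S)}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\stw}{\mathrm{stab}(w)}
\newcommand{\stp}{\mathrm{stab}^{+}(w)}
\newcommand{\SL}{SL_2(\Z)}

\title{The equation $w(x,y)=u$ over free groups:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using JSJ decompositions of limit groups, Touikan showed that the
solutions of an equation $w(x,y)=u$ over a free group form finitely
many explicit families. We give a short elementary proof of his
theorem. The main step attaches to $w$ a finite set of vectors in
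$\Z^2$ that is permuted by the automorphisms of determinant $1$ fixing
$w$. The only theorem on automorphisms that we need is Nielsen's
isomorphism $\mathrm{Out}(F_2)\approx GL_2(\Z)$.
\end{abstract}

\section{Introduction}

Let $F$ be a free group, let $u\in F$, and let $w(x,y)$ be a word in
two unknowns. The solutions of $w(x,y)=u$ were described in 1971 by
Hmelevski{\u\i} \cite{Hm} and in 1972 by Wicks \cite{Wi}, in both cases
by combinatorial methods. In 2007 Touikan \cite{To} found a much more
explicit description. Apart from easy cases, the noncommuting solutions
fall into finitely many orbits of a group $\Delta$ generated by one,
two or three Dehn twists.

The difficulty lies in showing that $\Delta$ has finite index in the
stabilizer of $w$ in $\Aut(F(x,y))$. For this Touikan uses the existence
and uniqueness of cyclic JSJ decompositions, Swarup's theorem on
splittings of free groups, and the theorem that a limit group with
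infinitely many relative outer automorphisms must split. These
stabilizers are also understood by other means; see Bogopolski
\cite{Bo}. In particular one can realize automorphisms as mapping
classes of the punctured torus, and then apply either the
Nielsen--Thurston classification or, as in Khan's recent account
\cite[Section 3]{Kh}, the hyperbolic geometry of filling curves.

In this paper that machinery is replaced by one observation (Lemma
\ref{lem:vector}). If $w$ has nonzero image in $\Z^2$, then its
stabilizer fixes that vector. If not, $w$ is a word in the standard
basis of the commutator subgroup, which is indexed by $\Z^2$. We delete
letters of this basis in all ways that leave a cyclic word involving
at least two of them. The minimal sets of retained letters make up a
finite subset of $\Z^2$, and its differences are vectors with finite
orbit. In both cases a finite index subgroup of the stabilizer acts on
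$\Z^2$ by powers of one elementary matrix, and a computation with
exponents finishes the argument. The idea of reading $w$ in the plane
is that of the winding invariant of Conway and Lagarias \cite{CL} and
Barmak \cite{Bar}. That invariant records only the exponent sum of each
letter, which is not enough here. We have not seen the minimal sets
used for this purpose before.

The remaining steps adapt known arguments, which are credited where
they occur. The outcome is Touikan's theorem in full (Theorem
\ref{thm:main}), and no result of \cite{To} is used. Section
\ref{sec:twists} is a supplement which checks that $\Delta$ accounts
for all Dehn twists of the coordinate group.

\subsection{Equations and coordinate groups}

Write $E=F(x,y)$ and $[a,b]=a^{-1}b^{-1}ab$. An element of a free group
is \emph{primitive} if it is a member of a basis. The identity counts
as a proper power.

A \emph{solution} of $S=\{w(x,y)u^{-1}\}$ is a homomorphism
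$\phi:E\to F$ with $\phi(w)=u$. We identify it with the pair
$(\phi(x),\phi(y))$, and denote the set of solutions by $V(S)$. The
\emph{rank} of $\phi$ is that of $\phi(E)$. Since $E$ is Hopfian,
solutions of rank 2 are injective. The other solutions form $V(S_1)$,
where $S_1=S\cup\{[x,y]\}$. The stabilizer $\stw\leq\Aut(E)$ acts on
$V(S)$ by precomposition.

Every solution extends to a retraction $F*E\to F$. The \emph{coordinate
group} $\FRS$ is the quotient of $F*E$ by the intersection of the
kernels of these retractions. A group containing $F$ is \emph{fully
residually $F$} if each of its finite subsets is mapped injectively by
some retraction onto $F$.

\subsection{Classical facts about free groups}

A bar denotes the image of an element of $E$ in the abelianization
$\Z^2$, or of an automorphism in $GL_2(\Z)$. We let $\stp$ consist of
those $\alpha\in\stw$ with $\det\ol\alpha=1$. It has index at most 2 in
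$\stw$. Besides normal forms, covering graphs, Schreier bases and the
fact that nontrivial elements of free groups have cyclic centralizers,
the proof uses three results.

\begin{theorem}[Nielsen; {\cite[Proposition I.4.5]{LS}}]\label{thm:nielsen}
If $\alpha\in\Aut(E)$ and $\ol\alpha$ is the identity, then $\alpha$ is
inner.
\end{theorem}

\begin{theorem}[see \cite{Ne}]\label{thm:order}
A free group has a total order invariant under left and right
multiplication.
\end{theorem}

\begin{theorem}[The big powers lemma \cite{Ba62}]\label{thm:powers}
If $a_1,\ldots,a_k\in F$, $k\geq1$, and no $a_i$ commutes with $u$, then
$a_1u^{n_1}\cdots a_ku^{n_k}\neq1$ whenever all $|n_i|$ are large
enough.
\end{theorem}

The last two serve only to identify $V(S_1)$ and $\FRS$. The
description of the rank 2 solutions does not depend on them.

\subsection{Twists}\label{sec:tau}

For a basis $(p,t)$ of $E$ put $q=t^{-1}pt$, and define
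$\tau_{p,t}\in\Aut(E)$ by
\[\tau_{p,t}(p)=p,\qquad \tau_{p,t}(t)=pt=tq.\]
It fixes $\gen{p,q}$ pointwise, and so fixes $[p,t]=p^{-1}q$ and
$[t,p]$. In the basis $(\ol p,\ol t)$ its matrix is elementary. Hence
the powers of $\ol\tau_{p,t}$ are exactly the elements of $\SL$ that fix
$\ol p$, and $\ol\tau_{p,t},\ol\tau_{t,p}$ generate $\SL$. We note two
consequences.
\begin{itemize}
\item[(a)] Every primitive vector of $\Z^2$ is $\ol p$ for some basis
$(p,t)$ of $E$, since $\SL$ is transitive on primitive vectors.
\item[(b)] If $\det\ol\alpha=1$, then $\alpha([p,t])$ is conjugate to
$[p,t]$. Indeed, by Theorem \ref{thm:nielsen}, $\alpha$ differs from an
element of $\gen{\tau_{p,t},\tau_{t,p}}$ by an inner automorphism.
\end{itemize}

\section{The equation $w(x,y)=u$}

From now on \emph{$w$ is neither primitive nor a proper power, and
$w(x,y)=u$ has a solution of rank 2}. In particular $w$ lies in no
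proper free factor of $E$, its centralizer is $\gen w$, and $u\neq1$.

\subsection{First reductions}

Conjugating a basis of $F$ if necessary, suppose in this subsection
that $u$ is cyclically reduced. Let $C$ be the based circle that spells
$u$, with its edges directed and labelled by basis elements. Given a
rank 2 solution $\phi$, put $K=\phi(E)$. Lift $C$ to the covering graph
of the rose that corresponds to $K$, and let $\Gamma$ be the image of
the lift. Then $\pi_1(\Gamma)$ is a free factor of $K$ containing
$u=\phi(w)$. As $\phi:E\to K$ is an isomorphism, we get
\[\pi_1(\Gamma)=K.\]
This gives the following case of Takahasi's theorem \cite{Ta}, with its
usual proof \cite{KM}.

\begin{lemma}\label{lem:orbits}
The rank 2 solutions form finitely many orbits under $\stw$.
\end{lemma}

\begin{proof}
The based labelled graph $C$ has finitely many quotients, so there are
finitely many possibilities for $K$. If $\phi$ and $\phi'$ have the same
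image $K$, then $\phi^{-1}\circ\phi'\in\stw$.
\end{proof}

The next lemma is a case of a theorem of Baumslag \cite{Ba65}, which is
quoted in \cite{To}. We include a proof for completeness. It is the
stacking argument of Louder and Wilton \cite{LW}, which goes back to
Duncan and Howie \cite{DH}, with the heights supplied by an order on
$F$ (compare \cite{ADS}).

\begin{lemma}\label{lem:root}
The element $u$ is not a proper power in $F$.
\end{lemma}

\begin{proof}
Consider the map $C\to\Gamma$, and recall that $u$ is neither primitive
nor a proper power in $K$. Each edge of $\Gamma$ has at least two
preimages. Indeed, an edge crossed only once is nonseparating, and a
spanning tree avoiding it gives a basis of $K$ with a letter that occurs
just once in $u$. This would make $u$ primitive in $K$.

Order $F$ by Theorem \ref{thm:order}. The \emph{height} $h(v)\in F$ of a
vertex $v$ of $C$ is the cyclic permutation of $u$ that starts at $v$.
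The height of an edge is that of its initial vertex. Distinct vertices
in one fibre have distinct heights: otherwise, by uniqueness of lifts,
$C\to\Gamma$ would be invariant under a nontrivial rotation, and $u$
would be a proper power in $K$. The same follows for edges, since $u$ is
cyclically reduced. Call the highest vertex or edge in each fibre
\emph{top}.

An edge labelled $a$ from $v$ to $v'$ satisfies $h(v')=a^{-1}h(v)a$, and
conjugation preserves the order. So both edges at a top vertex are top.
The top vertices and open top edges therefore form an open subset $U$
of $C$. It has one cell for each cell of $\Gamma$, hence one more edge
than it has vertices, because $K$ has rank 2. Thus $U$ is a single open
arc.

If $u$ is a proper power, some nontrivial rotation $\rho$ of $C$
preserves heights. Let $e^+$ and $e^-$ be edges of greatest and least
height in $C$. All $\gen\rho$-translates of $e^+$ are top. No translate
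of $e^-$ is top, as its fibre contains another edge. These two orbits
alternate around $C$, so $U$ is disconnected, a contradiction.
\end{proof}

\subsection{The coordinate group and its canonical automorphisms}

Let $\gamma_w\in\stw$ be the conjugation $g\mapsto w^{-1}gw$.

\begin{lemma}\label{lem:coord}
The group $G=F*_{u=w}E$ is fully residually $F$, and $\FRS=G$.
\end{lemma}

\begin{proof}
Solutions correspond to retractions $G\to F$. Fix a rank 2 solution
$\phi$. It is enough to show that each $g\neq1$ in $G$ survives under
the retraction given by $\phi\circ\gamma_w^n$ for all large $n$. This is
clear if $g$ is conjugate into $F$ or $E$. Otherwise $g$ is conjugate to
a product $f_1g_1\cdots f_kg_k$ with $f_i\in F-\gen u$ and
$g_i\in E-\gen w$, whose image is
\[f_1u^{-n}\phi(g_1)u^n\cdots f_ku^{-n}\phi(g_k)u^n.\]
No $f_i$ commutes with $u$, by Lemma \ref{lem:root}, and no $\phi(g_i)$
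does, since $\phi$ is injective. Apply Theorem \ref{thm:powers}.
\end{proof}

Elements of $\stw$ extend to $\FRS$ by the identity on $F$. Here are
the three cases and the three groups that appear in Touikan's theorem.

\begin{definition}\label{def:types}
The \emph{type} of $w$ and the group $\Delta\leq\stp$ of \emph{canonical
automorphisms} are as follows.
\begin{enumerate}
\item If neither case below occurs, $w$ has type 1 and
$\Delta=\gen{\gamma_w}$.
\item Suppose that case 3 does not occur, and that
$w\in H=\gen{p,q}$ for some basis $(p,t)$, where $q=t^{-1}pt$. Then $w$
has type 2. We fix any such basis, so that
$E=\gen{H,t\mid t^{-1}pt=q}$, and put $\Delta=\gen{\gamma_w,\tau_{p,t}}$.
\item If $w=[a,b]$ for some basis $(a,b)$, then $w$ has type 3 and
$\Delta=\gen{\gamma_w,\tau_{a,b},\tau_{b,a}}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:delta}
Let $L$ be $\Z^2$, $\Z\ol p$ or $\{0\}$, according as $w$ has type 1, 2
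or 3. If $\alpha\in\stp$ and $\ol\alpha$ fixes $L$ pointwise, then
$\alpha\in\Delta$.
\end{lemma}

\begin{proof}
By Section \ref{sec:tau}, $\ol\alpha=\ol\sigma$ for some
$\sigma\in\Delta$. By Theorem \ref{thm:nielsen}, $\sigma^{-1}\alpha$ is
inner. It fixes $w$, so it is a power of $\gamma_w$.
\end{proof}

\subsection{Rank 1 solutions}

Let $\ol w=(\sigma_x,\sigma_y)$ be the pair of exponent sums of $w$. By
Lemma \ref{lem:root}, the only cyclic subgroup of $F$ that contains $u$
is $\gen u$. Therefore
\begin{equation}\label{eq:rank1}
V(S_1)=\{(u^k,u^l)\mid k,l\in\Z,\ k\sigma_x+l\sigma_y=1\}.
\end{equation}
This set is nonempty exactly when $\gcd(\sigma_x,\sigma_y)=1$.

\subsection{Rank 2 solutions}

In view of Lemma \ref{lem:orbits}, it remains to compare $\Delta$ with
$\stw$.

\subsubsection{Finding a vector with finite orbit}

Let $N=[E,E]$ and $c=xyx^{-1}y^{-1}=[x^{-1},y^{-1}]$. For
$v=(i,j)\in\Z^2$ put
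\[g_v=x^iy^j,\qquad c_v=g_v\,c\,g_v^{-1}.\]
The $c_v$ form a basis of $N$. Indeed, the Schreier basis for the
transversal $\{g_v\}$ consists of the elements
$e_{i,j}=x^iy^jxy^{-j}x^{-i-1}$ with $j\neq0$. Since $e_{i,0}=1$, the
identities $c_{(i,j)}=e_{i,j}e_{i,j+1}^{-1}$ are a triangular change of
basis.

Suppose $\det\ol\alpha=1$. By (b), $\alpha(c)=gcg^{-1}$ for some
$g\in E$. Define the affine bijection $f(v)=\ol\alpha(v)+\ol g$ of
$\Z^2$. Then $\alpha(g_v)g\in Ng_{f(v)}$, and so
\begin{equation}\label{eq:affine}
\alpha(c_v)\text{ is conjugate in $N$ to }c_{f(v)}
\quad\text{for every }v\in\Z^2.
\end{equation}

\begin{lemma}\label{lem:vector}
If $w$ has type 1 or 2, then some nonzero vector of $\Z^2$ has finite
orbit under $\stp$.
\end{lemma}

\begin{proof}
If $\ol w\neq0$, take $\ol w$. So let $w\in N$, and write it as a word in
the letters $c_v$, $v\in P_0$, with $P_0$ finite.

For $P\subseteq\Z^2$, let $N_P$ be the quotient of $N$ obtained by
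killing all $c_v$ with $v\notin P$. Say that $P$ \emph{detects} $w$ if,
in $N_P$, the element $w$ is not conjugate to a power of any $c_v$.
Equivalently, when we delete from $w$ the letters with index outside $P$
and reduce cyclically, at least two different indices remain.

The set $\Z^2$ detects $w$. Otherwise $w$, not being a proper power,
would be conjugate to $c^{\pm1}$ and have type 3. Moreover $P$ detects
$w$ if and only if $P\cap P_0$ does. Hence there are detecting sets that
are minimal under inclusion, and they all lie in $P_0$. Their union
$\Sigma$ is finite and has at least two points.

Let $\alpha\in\stp$. By (\ref{eq:affine}), $\alpha$ induces an
isomorphism $N_P\to N_{f(P)}$ that takes $w$ to $w$ and each $c_v$ to a
conjugate of $c_{f(v)}$. So $P$ detects $w$ if and only if $f(P)$ does,
and therefore $f(\Sigma)=\Sigma$. As $\ol\alpha(v-v')=f(v)-f(v')$, the
matrix $\ol\alpha$ permutes the finite nonempty set
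$\{v-v'\mid v,v'\in\Sigma,\ v\neq v'\}$.
\end{proof}

\subsubsection{The index of $\Delta$}

\begin{lemma}\label{lem:twist}
Let $(p,t)$ be a basis of $E$ and let $\tau=\tau_{p,t}$. If $\tau^n(w)$
is conjugate to $w$ for some $n\neq0$, then $w$ is conjugate into
$\gen{p,t^{-1}pt}$.
\end{lemma}

\begin{proof}
As $w$ is not conjugate into $\gen p$, it is conjugate to a cyclically
reduced word
\[t^{\epsilon_1}p^{k_1}\cdots t^{\epsilon_m}p^{k_m},\qquad
\epsilon_i=\pm1,\]
where $k_i\neq0$ whenever $\epsilon_{i+1}=-\epsilon_i$, with indices
modulo $m$. The effect of $\tau^{jn}$ on this cyclic word is to replace
$k_i$ by $k_i+jn(\epsilon_i+\epsilon_{i+1})/2$. The result is again
cyclically reduced. It is conjugate to $w$, so its length does not
depend on $j$. Letting $j\to\infty$ gives $\epsilon_{i+1}=-\epsilon_i$
for all $i$. A cyclic permutation of the word is therefore a product of
terms $t^{-1}p^kt\,p^l$.
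\end{proof}

\begin{proposition}\label{prop:index}
The group $\Delta$ has finite index in $\stw$.
\end{proposition}

\begin{proof}
In type 3, Lemma \ref{lem:delta} gives $\Delta=\stp$. In the other types,
Lemma \ref{lem:vector} gives a finite index subgroup $A\leq\stp$ that
fixes a nonzero vector $d$, which we may take to be primitive. We show
that $A\leq\Delta$.

In type 2, $A$ contains a nontrivial power of $\tau_{p,t}$. Such a power
fixes only the multiples of $\ol p$, so $d=\pm\ol p$ and Lemma
\ref{lem:delta} applies.

In type 1, use (a) to choose a basis $(p,t)$ with $\ol p=d$. For
$\alpha\in A$ we have $\ol\alpha=\ol\tau_{p,t}^{\,n}$ for some $n$. By
Theorem \ref{thm:nielsen}, $\tau_{p,t}^n(w)$ is conjugate to
$\alpha(w)=w$. If $n\neq0$, Lemma \ref{lem:twist} shows that
$w\in\gen{p,t^{-1}pt}$ after the basis is conjugated, which is impossible
in type 1. So $\ol\alpha$ is the identity, and Lemma \ref{lem:delta}
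applies again.
\end{proof}

\subsection{The variety $V(S)$}

Fix any basis of $F$. A solution $\phi$ is \emph{$\Delta$-minimal} if it
minimizes $|\phi(x)|+|\phi(y)|$ in its $\Delta$-orbit.

\begin{theorem}[Touikan \cite{To}]\label{thm:main}
Let $w$ be neither primitive nor a proper power, and let $w(x,y)=u$
have a solution of rank 2. Then $\FRS=F*_{u=w}E$, and the
$\Delta$-minimal solutions of rank 2 form a finite set
$\{\phi_i=(x_i,y_i)\mid i\in I\}$. We have $V(S)=V(S_1)\sqcup V'$, where
$V(S_1)$ is given by (\ref{eq:rank1}) and is nonempty exactly when the
exponent sums of $w$ are coprime, and where $V'$ is as follows.
\begin{enumerate}
\item In type 1,
\[V'=\{(u^{-n}x_iu^n,\ u^{-n}y_iu^n)\mid i\in I,\ n\in\Z\}.\]
\item In type 2, $\FRS=F*_{u=w}\gen{H,t\mid t^{-1}pt=q}$ with
$w\in H=\gen{p,q}$. Write $x=X(p,q,t)$ and $y=Y(p,q,t)$, and let
$p_i,q_i,t_i$ be the images of $p,q,t$ under $\phi_i$. Then $V'$ consists
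of the pairs
\[\bigl(u^{-n}X(p_i,q_i,t_iq_i^m)u^n,\
u^{-n}Y(p_i,q_i,t_iq_i^m)u^n\bigr),\qquad i\in I,\ m,n\in\Z.\]
\item In type 3, a change of basis of $E$ makes $w=[x,y]$, so $E$ is the
group of a punctured torus with boundary $w$. Then $V(S_1)$ is empty and
\[V'=\{(X_\sigma(x_i,y_i),\ Y_\sigma(x_i,y_i))\mid i\in I,\
\sigma\in\Delta\},\]
where $X_\sigma(x,y)=\sigma(x)$ and $Y_\sigma(x,y)=\sigma(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements about $\FRS$ and $V(S_1)$ are Lemma \ref{lem:coord} and
(\ref{eq:rank1}). By Lemma \ref{lem:orbits} and Proposition
\ref{prop:index}, the set $V'$ of rank 2 solutions is a finite union of
$\Delta$-orbits. Each orbit has a minimal element. It has only finitely
many, since they are pairs of the same total length in one finitely
generated subgroup of $F$. Hence $I$ is finite and
\[V'=\{\phi_i\circ\sigma\mid i\in I,\ \sigma\in\Delta\}.\]
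This is the third formula. The first follows because
$\phi_i(\gamma_w^n(g))=u^{-n}\phi_i(g)u^n$. For the second, $\tau_{p,t}$
fixes $w$ and so commutes with $\gamma_w$. Thus every $\sigma\in\Delta$
has the form $\gamma_w^n\tau_{p,t}^m$, and $\tau_{p,t}^m$ sends $(p,q,t)$
to $(p,q,tq^m)$.
\end{proof}

The Hom diagrams of \cite{To} can be read off as well. The rank 2
branches are the maps $\phi_i$, preceded by $\Delta$. If
$k\sigma_x+l\sigma_y=1$, the rank 1 solutions are obtained by composing
\[\FRS\to\gen{F,s\mid[u,s]=1},\qquad x\mapsto u^ks^{\sigma_y},\quad
y\mapsto u^ls^{-\sigma_x},\]
with a power of the automorphism $s\mapsto su$ and then with the
retraction $s\mapsto u$. In type 2 the intermediate group can be
omitted. There $\ol w$ is a primitive multiple of $\ol p$, say
$\ol w=\epsilon\ol p$ with $\epsilon=\pm1$. The rank 1 solutions are
then $p\mapsto u^\epsilon$, $t\mapsto u^m$ with $m\in\Z$, and they form a
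single orbit under $\tau_{p,t}$.

\section{The Dehn twists of $\FRS$}\label{sec:twists}

The proof of Theorem \ref{thm:main} is complete. We introduced $\Delta$
by its generators, whereas \cite{To} arrives at these generators
through the cyclic splittings of $G=\FRS$. The relation with splittings
can be recovered from Proposition \ref{prop:index}.

Suppose $G=A*_{\gen z}B$ or $G=\gen{A,s\mid s^{-1}zs=z'}$, where
$F\leq A$ and $z\neq1$. The associated \emph{Dehn twist modulo $F$} is
the identity on $A$, and conjugates $B$ by $z$ or sends $s$ to $zs$,
respectively.

\begin{proposition}
The Dehn twists of $G$ modulo $F$ generate exactly $\Delta$.
\end{proposition}

\begin{proof}
The generators of $\Delta$ are such twists. The automorphism $\gamma_w$
comes from $F*_{u=w}E$, and $\tau_{p,t}$ comes from
$\gen{F*_{u=w}\gen{p,q},\,t\mid t^{-1}pt=q}$ whenever $w\in\gen{p,q}$.

Conversely, let $\beta$ be a Dehn twist modulo $F$. Let $T$ be the
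Bass--Serre tree of its splitting, and $v$ the vertex corresponding to
$A$. For $g\in E$, the normal form of $g$ gives elements
$z_1,\ldots,z_k$, fixing the successive edges of $[v,gv]$, such that
\begin{equation}\label{eq:dehn}
\beta^n(g)=z_1^n\cdots z_k^n\,g\qquad\text{for all }n\in\Z.
\end{equation}
We claim that all $z_i$ lie in $E$. Let $e$ be an edge of $[v,gv]$, with
stabilizer $G_e$. If $G_e\cap E=1$, collapse all edges of $T$ outside the
orbit $Ee$. We obtain an $E$-tree with trivial edge stabilizers, in which
the stabilizer of the image of $v$ is a free factor of $E$ containing
$w$ but not $g$. This is impossible, so $G_e\cap E\neq1$. Now $\gen u$ is
malnormal in $F$ by Lemma \ref{lem:root}, and hence $E$ is malnormal in
$F*_{u=w}E$. As $G_e$ is cyclic, it follows that $G_e\leq E$, which proves
the claim.

So $\beta$ restricts to an element of $\stw$. Abelianizing
(\ref{eq:dehn}) gives
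$\ol\beta^{\,n}-\mathrm{id}=n(\ol\beta-\mathrm{id})$ for all $n$. Taking
$n=2$ shows that $\ol\beta$ is unipotent, so $\beta\in\stp$. By
Proposition \ref{prop:index} we have $\beta^n\in\Delta$ for some $n>0$.
Then $\ol\beta^{\,n}$, and therefore $\ol\beta$, fixes pointwise the
subgroup $L$ of Lemma \ref{lem:delta}. That lemma gives $\beta\in\Delta$.
\end{proof}

\end{document}
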